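\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PR}{\mathcal{P}}
\newcommand{\SC}{\underline{SC}^\infty}
\newcommand{\UU}{\underline{\mathbb{U}}}
\newcommand{\VV}{\underline{\mathbb{V}}}
\newcommand{\tL}{{\textstyle\bigwedge}}
\newcommand{\0}{{\overline{0}}}
\newcommand{\1}{{\overline{1}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Exp}{\mathrm{Exp}}

\title{A Short Construction of the Supermanifold of Morphisms
between Supermanifolds}
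\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanisch proved that the morphisms between two finite-dimensional
supermanifolds $X$ and $Y$ form a supermanifold $\SC(X,Y)$ in the framework of
Molotkov and Sachse, with locally affine model spaces if $X$ is not compact. We
give a short proof of this theorem, in the same generality and for the same
atlas. The charts come from a logarithm which commutes with pullback along
arbitrary morphisms of supermanifolds. This property yields both the smoothness
of the chart changes and, by the substitution $t\mapsto\lambda t$, the linearity
of their differentials over even Grassmann numbers. No differential operators,
jet bundles or higher chain rules are needed, and the same argument shows that
the structure is independent of all choices.

\medskip
\noindent\textit{Key words:} supermanifolds, mapping spaces, functor of points,
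convenient calculus
\end{abstract}

\section{Introduction}

A classical field with bosonic and fermionic components can be described as a
morphism $X\to Y$ of finite-dimensional supermanifolds depending on auxiliary
odd parameters. If the parameters are taken from a Grassmann algebra $\Lambda$,
with associated superpoint $\PR(\Lambda)$, these fields form the set
\[
 \SC(X,Y)(\Lambda)=\Hom(\PR(\Lambda)\times X,Y).
\]
Molotkov \cite{Mol} defined infinite-dimensional supermanifolds as functors of
$\Lambda$ equipped with an atlas; see also \cite{Sa,AL,Sch}. Hanisch
(\cite{Han}, Theorem 6.10) showed that $\SC(X,Y)$ has such an atlas for
arbitrary $X$ and $Y$. To cover non-compact $X$, he used the calculus of Kriegl
and Michor \cite{KM} and introduced locally affine superdomains. His proof
identifies morphisms first with differential operators and then, by means of
jets, with sections of vector bundles. It assembles these sections into
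manifolds, defines charts by covariant Taylor polynomials, composes them with a
Fa\`a di Bruno formula, and checks supersmoothness by a multi-index computation.
A further argument (\cite{Han}, Proposition 6.12) deals with the choices made
along the way.

We know of no other proof in this generality, but there are several related
constructions. Bonavolont\`a and Kotov \cite{BK} describe spaces of morphisms as
infinite-dimensional vector bundles, again using jets. Alldridge \cite{All}
studies inner Hom objects in a different category, built from functored spaces.
Ke{\ss}ler, Sheshmani and Yau (\cite{KSY}, Section 3.2) use component fields and
exponential charts for maps from a super Riemann surface to an ordinary
manifold.

Our purpose is to prove Hanisch's theorem without expanding a morphism or a
chart change in the odd variables. We assign to a morphism $\sigma:S\to Y$ close
to a reference map $b$ a vector field $\log_b\sigma$ along $b$. The source $S$
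may be \emph{any} supermanifold, and by construction
\[
 \log_{b\circ h}(\sigma\circ h)=h^*\log_b\sigma
\]
for every morphism $h$ into $S$. The charts are the case
$S=\PR(\Lambda)\times X$, and their properties follow by choosing $h$. A
morphism of superpoints gives naturality in $\Lambda$. Restriction to a time
slice and to the complement of a compact set gives smoothness. The substitution
$t\mapsto\lambda t$ in the time variable gives linearity of the differentials
over the even part of $\Lambda$.

The ingredients have the following origins. Exponential charts on mapping spaces
go back to Eells \cite{Eel} and Michor \cite{Mic}, and testing them on curves is
the method of \cite{KM}, 42.1. The graph $(b,\sigma)$ and parallel transport
near the diagonal appear in \cite{BK}, Section 2, where they are restricted to
infinitesimal neighbourhoods of the diagonal; we keep the whole neighbourhood.
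(Exponential maps of general superconnections are treated in \cite{dS}; we need
only ordinary geodesics.) Multiplying tangent vectors of a functor by scalars
through $\varepsilon\mapsto\lambda\varepsilon$ is a classical device
(\cite{DG}, II, \S4). In finite dimensions, the linearity statement it gives us
is well known, see \cite{BCF}. The theorem, the atlas and the notion of locally
affine superdomain are Hanisch's. What we add is the shorter proof.

Chapters \ref{ChapPre} and \ref{ChapSuper} collect definitions and the standard
facts we use. Chapter \ref{ChapLocal} constructs the logarithm and the charts.
Chapter \ref{ChapSmooth} proves the main result, Theorem \ref{ThmMain}, and then
checks that our manifolds and charts are those of \cite{Han}. No result of
\cite{Han} is used.

\medskip
\noindent{\bf Notations and Conventions:}
Finite-dimensional manifolds are Hausdorff and second countable, and $I$ denotes
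an open interval. $\Gr$ is the category of finite-dimensional real Grassmann
algebras with parity-preserving unital homomorphisms. The indices $\0,\1$ mark
even and odd parts. A tilde denotes the \emph{body} of a supermanifold,
morphism, section or Grassmann number, obtained by discarding nilpotents.
Throughout, $M:=\tilde X$ and $N:=\tilde Y$.

\section{Geometric Prerequisites}\label{ChapPre}

We use the convenient calculus of \cite{KM}. A subset of a convenient vector
space is \emph{open} ($c^\infty$-open) if its preimage under every smooth curve
is open. A map between open sets is \emph{smooth} if it takes smooth curves to
smooth curves (\cite{KM}, 2.12, 3.11). A \emph{manifold} is a set with an atlas
of such open sets whose chart changes have open domains and are smooth; smooth
functions are required to separate points. A map between manifolds is again
smooth if and only if it preserves smooth curves (\cite{KM}, 27.1--27.4). We
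write $\Man$ for the resulting category.

Let $B\to M$ be a vector bundle of finite rank. Its compactly supported sections
form a convenient vector space $\Gamma_c(B)$, which is a Fr\'echet space if $M$
is compact. We regard the space $\Gamma(B)$ of all smooth sections as a
\emph{locally affine space}, that is, as the manifold given by the disjoint
union of the cosets of $\Gamma_c(B)$.

A family $(c_t)_{t\in I}$ of sections, maps or morphisms defined over $M$ is
called \emph{stationary at infinity} if for each compact interval $J\subset I$
there is a compact set $K\subset M$ such that $c_t|_{M\setminus K}$ does not
depend on $t\in J$.

\begin{Lemma}[\cite{KM}, 30.9]\label{LemCurves}
A curve $c:I\to\Gamma(B)$ is smooth if and only if $(t,x)\mapsto c_t(x)$ is
smooth and $c$ is stationary at infinity.
\end{Lemma}

The reference treats $\Gamma_c(B)$. The statement for $\Gamma(B)$ follows by
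translation, since either side of the equivalence confines $c$ to one coset.
Derivatives of smooth curves can be computed pointwise in $x$, because point
evaluations are continuous and linear on $\Gamma_c(B)$.

\begin{Lemma}\label{LemOpen}
Let $Q$ be a finite-dimensional manifold, $O\subset M\times Q$ an open set and
$q:M\to Q$ a map. If $\gamma:I\times M\to Q$ is continuous and stationary at
infinity, then the following set is open:
\[
 \{t\in I\mid \mathrm{graph}(\gamma_t)\subset O,\
   \gamma_t=q\text{ outside a compact set}\}.
\]
\end{Lemma}

\begin{proof}
Let $t_0$ belong to the set, let $J$ be a compact interval with $t_0$ in its
interior, and choose $K$ for $J$. For $t\in J$ we have $\gamma_t=\gamma_{t_0}$
outside $K$. Thus only the condition $(x,\gamma_t(x))\in O$ for $x\in K$
remains, and it holds for $t$ near $t_0$ by compactness.
\end{proof}

Choose a Riemannian metric on $N$ and an open neighbourhood $V$ of the zero
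section of $\pi:TN\to N$ such that $(\pi,\exp):V\to U$ is a diffeomorphism onto
an open set $U\subset N\times N$. For $f\in C^\infty(M,N)$ put
\begin{align*}
 U_f&:=\{g\in C^\infty(M,N)\mid (f,g)(M)\subset U,\
          g=f\text{ outside a compact set}\},\\
 V_f&:=\{\xi\in\Gamma_c(f^*TN)\mid \xi(M)\subset V\}.
\end{align*}
Viewing $\xi$ as a map $M\to TN$, both sets are defined by conditions of the
kind considered in Lemma \ref{LemOpen}.

\section{Supergeometry}\label{ChapSuper}

Finite-dimensional supermanifolds are ringed spaces as in \cite{Lei}; this is
equivalent to the functorial definition (\cite{Sa}, Theorem 3.7.1). A vector
bundle $E\to M$ defines the \emph{split} supermanifold $(M,\Gamma(\tL E^*))$.
It projects to $M$ via the inclusion $C^\infty_M\subset\Gamma(\tL E^*)$, and
isomorphisms of vector bundles induce isomorphisms of split supermanifolds. We
need three standard facts.
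\begin{enumerate}
\item[(S1)] Every supermanifold is isomorphic to a split one \cite{Bat}.
\item[(S2)] Pulling back the coordinates identifies morphisms $S\to\R^{m|n}$
 with tuples of $m$ even and $n$ odd functions on $S$ (\cite{Lei}, 2.1.7).
\item[(S3)] Finite products exist, and the product of two split supermanifolds
 is defined by the product of the two bundles. A morphism factors through an
 open subsupermanifold if and only if its body does. A morphism is determined by
 its action on global functions.
\end{enumerate}

We turn to the functorial notions. For a $\Z_2$-graded vector bundle $W\to M$
put $W(\Lambda):=(\Lambda\otimes W)_\0$. Consider the functor
$\underline{\Gamma(W)}:\Gr\to\Man$ given by
\[
 \Lambda\mapsto(\Lambda\otimes\Gamma(W))_\0=\Gamma(W(\Lambda)),
 \qquad \rho\mapsto\rho\otimes\Id .
\]
Its value at $\Lambda$ is a locally affine space modelled on the
$\Lambda_\0$-module $\Gamma_c(W(\Lambda))$. These are the only model spaces we
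need, so we state the definitions for them.

\begin{Def}[Molotkov--Sachse; \cite{Han}, Definitions 3.16, 3.17]\label{DefSMf}
\leavevmode
\begin{enumerate}
\item[(a)] A \emph{(locally affine) superdomain} is a subfunctor
 $D\subset\underline{\Gamma(W)}$ such that each $D(\Lambda)$ is open.
\item[(b)] A natural transformation $\Psi:D\to D'$ of superdomains is
 \emph{supersmooth} if each $\Psi_\Lambda$ is smooth and its differential
 $\Gamma_c(W(\Lambda))\to\Gamma_c(W'(\Lambda))$ at each point is
 $\Lambda_\0$-linear.
\item[(c)] An \emph{atlas} on a functor $\F:\Gr\to\Man$ is a family of natural
 diffeomorphisms from superdomains $D_i$ onto open subfunctors of $\F$, such
 that the images cover every $\F(\Lambda)$ and all chart changes are
 supersmooth. Two atlases are equivalent if their union is an atlas. A
 \emph{convenient supermanifold} is such a functor together with an equivalence
 class of atlases.
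\end{enumerate}
\end{Def}

Compatibility of charts is often phrased in terms of the fibre product
$D_i\times_\F D_j$. This is the same condition: the fibre product is the domain
of the chart change, and its projections are the inclusion and the chart change.
For compact $M$ we have $\Gamma=\Gamma_c$, and (a) describes ordinary Fr\'echet
superdomains.

\begin{Def}
Let $\PR(\Lambda):=(\{\mathrm{pt}\},\Lambda)$ and
$X_\Lambda:=\PR(\Lambda)\times X$. The set-valued functor $\F=\SC(X,Y)$ on $\Gr$
is given by
\[
 \F(\Lambda):=\Hom(X_\Lambda,Y),\qquad
 \F(\rho)\sigma:=\sigma\circ(\PR(\rho)\times\Id_X).
\]
\end{Def}

Note that $\F(\rho)$ does not change the body $\tilde\sigma\in C^\infty(M,N)$.

\section{The local Description of $\SC(X,Y)$}\label{ChapLocal}

Using (S1), choose splittings $X\cong(M,\Gamma(\tL E^*))$ and
$Y\cong(N,\Gamma(\tL F^*))$, and choose a connection on $F$. Together with the
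metric on $N$ and the set $V$, we call these the \emph{auxiliary data}. Let
$TY:=TN\oplus F$, a graded vector bundle over $N$ with odd part $F$.

Let $S$ be any supermanifold and $b:S\to N$ a morphism. An even section of the
pullback $b^*TY$ is locally a sum $s=\sum_a s^ae_a$, where $(e_a)$ is a
homogeneous local frame of $TY$ and $s^a$ is a function on $S$ with the parity
of $e_a$. Its body is a map $\tilde s:\tilde S\to TN$ covering $\tilde b$. Its
pullback along $h:S'\to S$ is $h^*s=\sum_a(h^*s^a)e_a$.

\begin{Prop}\label{PropLog}
For all $S$ and $b$ there is a bijection
\[
 \log_b:\{\sigma:S\to Y\mid(\tilde b,\tilde\sigma)(\tilde S)\subset U\}
 \longrightarrow\{s\in\Gamma(b^*TY)_\0\mid\tilde s(\tilde S)\subset V\}.
\]
If $s=\log_b\sigma$, then $\tilde\sigma=\exp\circ\,\tilde s$. For every morphism
$h:S'\to S$,
\begin{equation}\label{EqNat}
 \log_{b\circ h}(\sigma\circ h)=h^*\log_b\sigma .
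\end{equation}
\end{Prop}

\begin{proof}
Let $Z$ be the split supermanifold of the bundle $\pi^*F\to TN$, with its
projection $Z\to TN\to N$. A homogeneous frame $(e_a)$ of $TY$ over an open set
$N'\subset N$ identifies the part of $Z$ over $N'$ with $N'\times\R^{m|n}$,
where $m|n=\dim Y$ and the coordinates on $\R^{m|n}$ are the dual frame. By
(S2) and (S3), a lift of $b$ to $Z$ is therefore given locally by functions
$s^a$ with the parities of the $e_a$. Under a change of frame they transform as
the coefficients of a section. Hence lifts of $b$ to $Z$ are the same as even
sections $s$ of $b^*TY$. The body of the lift is $\tilde s$, and composing the
lift with $h$ gives $h^*s$.

For $v\in V$ let $P_v:F_{\pi(v)}\to F_{\exp v}$ be parallel transport along
$\exp(\tau v)$, $0\le\tau\le1$. The map
\[
 \pi^*F|_V\longrightarrow\pr_2^*F|_U,\qquad
 (v,\zeta)\mapsto\bigl((\pi(v),\exp v),P_v\zeta\bigr)
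\]
is an isomorphism of ordinary vector bundles. Since $\pr_2^*F\to N\times N$
defines the supermanifold $N\times Y$, we obtain an isomorphism
\[
 \Exp:Z|_V\longrightarrow(N\times Y)|_U
\]
which commutes with the projections to $N$. The lifts of $b$ to
$(N\times Y)|_U$ are the pairs $(b,\sigma)$ with $\sigma$ as in the statement.
Thus $\log_b\sigma:=\Exp^{-1}\circ(b,\sigma)$ is the required bijection. The
formula for the bodies and \eqref{EqNat} follow directly from this definition.
\end{proof}

Now let $f\in C^\infty(M,N)$. Write $b_f$ for the composite
$X_\Lambda\to X\to M\xrightarrow{f}N$, and also for its composite with the
projection $I\times X_\Lambda\to X_\Lambda$. Put
\[
 W_f:=\tL E^*\otimes f^*TY .
\]
The functions on $X_\Lambda$ are the sections of $\Lambda\otimes\tL E^*$. So the
even sections of $b_f^*TY$ over $X_\Lambda$ are the sections of $W_f(\Lambda)$.
Those over $I\times X_\Lambda$ are the families $(s_t)$ of such sections which
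are smooth in $(t,x)$. Here $s_t=\iota_t^*s$, where
$\iota_t:X_\Lambda\to I\times X_\Lambda$ is the inclusion at time $t$.

Define subfunctors of $\F$ and $\underline{\Gamma(W_f)}$ by
\[
 \UU_f(\Lambda):=\{\sigma\in\F(\Lambda)\mid\tilde\sigma\in U_f\},\qquad
 \VV_f(\Lambda):=\{s\in\Gamma(W_f(\Lambda))\mid\tilde s\in V_f\}.
\]
By Lemmas \ref{LemCurves} and \ref{LemOpen}, $\VV_f$ is a superdomain. If
$s=\log_{b_f}\sigma$, then $\tilde\sigma(x)=f(x)$ holds exactly where
$\tilde s(x)=0$. Hence $\log_{b_f}$ restricts to bijections
\begin{equation}\label{EqChart}
 \Phi_f:\UU_f(\Lambda)\longrightarrow\VV_f(\Lambda).
\end{equation}
They are natural in $\Lambda$, by \eqref{EqNat} with $h=\PR(\rho)\times\Id_X$.
These are our charts. We compare them by means of a notion which involves no
auxiliary data.

\begin{Def}
A family $(\sigma_t)_{t\in I}$ in $\F(\Lambda)$ is a \emph{path} if it is
stationary at infinity and there is a morphism $\sigma:I\times X_\Lambda\to Y$
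with $\sigma_t=\sigma\circ\iota_t$ for all $t$.
\end{Def}

\begin{Lemma}\label{LemPaths}
A family $(\sigma_t)$ in $\UU_f(\Lambda)$ is a path if and only if
$s_t:=\Phi_f(\sigma_t)$ is a smooth curve in $\VV_f(\Lambda)$.
\end{Lemma}

\begin{proof}
Apply \eqref{EqNat} with $h=\iota_t$. If the $\sigma_t$ come from a morphism
$\sigma$, then $s_t=\iota_t^*\log_{b_f}\sigma$ is smooth in $(t,x)$.
Conversely, if $s=(s_t)$ is smooth in $(t,x)$, then the $\sigma_t$ come from the
morphism $\log_{b_f}^{-1}s$.

Next let $h$ be the inclusion of $X_\Lambda|_{M\setminus K}$ for a compact set
$K$. By \eqref{EqNat} and the injectivity of $\log_{b_f\circ h}$, the morphisms
$\sigma_t,\sigma_{t'}$ agree outside $K$ if and only if $s_t,s_{t'}$ do. So one
family is stationary at infinity if and only if the other is, and Lemma
\ref{LemCurves} gives the claim.
\end{proof}

\section{The supersmooth structure of $\SC(X,Y)$}\label{ChapSmooth}

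\begin{Prop}\label{PropChange}
Let $\Phi_f:\UU_f\to\VV_f$ and $\Phi'_g:\UU'_g\to\VV'_g$ be charts as in
\eqref{EqChart}, possibly defined by different auxiliary data. Then
$D:=\Phi_f(\UU_f\cap\UU'_g)$ is a superdomain, and
$\Psi:=\Phi'_g\circ\Phi_f^{-1}:D\to\VV'_g$ is supersmooth.
\end{Prop}

\begin{proof}
Since the charts are natural, $D$ is a subfunctor and $\Psi$ is natural. Fix
$\Lambda$.

\emph{Smoothness.} Let $c$ be a smooth curve in the open set $\VV_f(\Lambda)$.
By Lemma \ref{LemPaths}, $\Phi_f^{-1}\circ c$ is a path. By Lemma \ref{LemOpen},
its body lies in $U'_g$ for an open set of times. Hence $D(\Lambda)$ is open. If
$c$ runs in $D(\Lambda)$, then $\Psi\circ c$ is smooth by Lemma \ref{LemPaths}
applied to $\Phi'_g$. Hence $\Psi$ is smooth.

\emph{Linearity.} Let $a\in D(\Lambda)$, $v\in\Gamma_c(W_f(\Lambda))$ and
$\lambda\in\Lambda_\0$. Write $\log$ and $\log'$ for the logarithms defining the
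two charts, with reference maps $b_f$ and $b'_g$. Choose an interval $I\ni0$
such that $a+tv\in D(\Lambda)$ for $t\in I$. Regard $a+tv$ as a section over
$I\times X_\Lambda$, and let $\sigma:I\times X_\Lambda\to Y$ be its preimage
under $\log$. By \eqref{EqNat} for the $\iota_t$, the section $\log'\sigma$ is
the family $\Psi(a+tv)$. Taylor's formula in the real variable $t$ thus gives
\begin{equation}\label{EqLine}
 \log\sigma=a+tv,\qquad
 \log'\sigma=\Psi(a)+t\,d\Psi_a(v)+t^2r
\end{equation}
with a smooth section $r$ over $I\times X_\Lambda$.

Choose an interval $I'\ni0$ with $\tilde\lambda I'\subset I$. By (S2) and (S3),
the even function $\lambda t$ and the projection to $X_\Lambda$ define a
morphism
\[
 h:I'\times X_\Lambda\longrightarrow I\times X_\Lambda,\qquad h^*t=\lambda t .
\]
It preserves everything pulled back from $X_\Lambda$, in particular the two
reference maps and the sections $a$, $v$, $\Psi(a)$ and $d\Psi_a(v)$. Applying
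$h^*$ to \eqref{EqLine} and using \eqref{EqNat}, we find
\[
 \log(\sigma\circ h)=a+t\lambda v,\qquad
 \log'(\sigma\circ h)=\Psi(a)+t\lambda\,d\Psi_a(v)+t^2\lambda^2h^*r .
\]
For $t\in I'$ the section $a+t\lambda v$ lies in $D(\Lambda)$, since it has the
same body as $a+\tilde\lambda tv$. Restricting to time $t$ therefore yields
\[
 \Psi(a+t\lambda v)=\Psi(a)+t\lambda\,d\Psi_a(v)+t^2\lambda^2(h^*r)_t .
\]
Differentiating at $t=0$, pointwise in $x$, gives
$d\Psi_a(\lambda v)=\lambda\,d\Psi_a(v)$.
\end{proof}

The main theorem follows, together with the independence of all choices.

\begin{Thm}[\cite{Han}, Theorem 6.10 and Proposition 6.12]\label{ThmMain}
Let $X$ and $Y$ be arbitrary finite-dimensional supermanifolds. Then $\SC(X,Y)$
is a convenient supermanifold with the atlas
\[
 \mathcal A=\{\Phi_f^{-1}:\VV_f\to\UU_f\}_{f\in C^\infty(M,N)} .
\]
Its model space at $f$ is $\Gamma_c(\tL E^*\otimes f^*TY)$, and the smooth
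curves in $\SC(X,Y)(\Lambda)$ are exactly the paths. Different auxiliary data
give the same manifolds $\SC(X,Y)(\Lambda)$ and equivalent atlases.
\end{Thm}

\begin{proof}
The sets $\UU_f(\Lambda)$ cover $\F(\Lambda)$, because
$\sigma\in\UU_{\tilde\sigma}(\Lambda)$. Each $\VV_f(\Lambda)$ is a disjoint
union of translates of open subsets of $\Gamma_c(W_f(\Lambda))$. By Proposition
\ref{PropChange}, there is therefore a unique smooth structure on $\F(\Lambda)$
for which all $\UU_f(\Lambda)$ are open and all $\Phi_f$ are diffeomorphisms.

Being a path is a local condition in $t$. Indeed, a morphism on
$I\times X_\Lambda$ is determined by its time slices, so the morphisms on
subintervals glue, and a compact interval is covered by finitely many
subintervals. By Lemma \ref{LemOpen}, a path stays in one chart domain near any
given time, as does a smooth curve. So by Lemma \ref{LemPaths} the smooth curves
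are exactly the paths.

For a global function $w$ on $Y$ and $x\in M$, the map
$\sigma\mapsto(\sigma^*w)(x)\in\Lambda\otimes\tL E_x^*$ is smooth along paths,
hence smooth. By (S3) these maps separate points, so $\F(\Lambda)$ is a
manifold. Each $\F(\rho)$ takes paths to paths, so $\F$ is a functor
$\Gr\to\Man$. Finally, Proposition \ref{PropChange} shows that $\mathcal A$ is
an atlas, and that so is the union of the atlases for any two sets of auxiliary
data.
\end{proof}

This ends the construction. It remains to see that the result is the object
defined in \cite{Han}, where the manifolds and charts are introduced by explicit
formulas. Put $A:=\Lambda\otimes\tL E^*$, and let $A^\nil$ be the subbundle of
nilpotent elements. Let $T^\Lambda\to M\times N$ be the vector bundle with
fibres $(A_x^\nil\otimes T_yY)_\0$. The sections of the fibre bundle
$T^\Lambda\to M$ are the pairs $(g,\nu)$ with $g\in C^\infty(M,N)$ and
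$\nu\in\Gamma((A^\nil\otimes g^*TY)_\0)$. They form a submanifold
$\Gamma^\Lambda$ of $C^\infty(M,T^\Lambda)$, whose smooth curves are the
families which are smooth in $(t,x)$ and stationary at infinity
(\cite{KM}, 42.5, 42.20).

A homogeneous basis $(e_a)$ of $T_yY$ determines \emph{normal coordinates}
$z_y^a$ on $Y$ near $y\in N$. The even ones are the components of
$\exp_y^{-1}$. The odd ones are the sections of $F^*$ which extend the dual
basis of $F_y^*$ by parallel transport along radial geodesics.

\begin{Prop}\label{PropCompare}
The map $\sigma\mapsto(g,\nu):=(\tilde\sigma,\Phi_{\tilde\sigma}(\sigma))$ is a
diffeomorphism $\F(\Lambda)\to\Gamma^\Lambda$. For $x\in M$, for every function
$w$ on $Y$ defined near $g(x)$, and for every $f$ with $g\in U_f$, we have
\begin{align}
 (\sigma^*w)(x)&=\sum_{\alpha,\beta}\frac1{\alpha!}\,
   (D_\alpha w)_\beta\;\nu_\0(x)^\alpha\,\nu_\1(x)^\beta,\label{EqPoint}\\
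 \Phi_f(\sigma)(x)&=\sum_a(\sigma^*z^a_{f(x)})(x)\,e_a.\label{EqPointChart}
\end{align}
In \eqref{EqPoint}, $\nu_\0(x)$ and $\nu_\1(x)$ are the even and odd components
of $\nu(x)$ in a basis of $T_{g(x)}Y$. The element
$D_\alpha w\in\tL F^*_{g(x)}$ is the symmetrized covariant derivative with
multi-index $\alpha$, and $(D_\alpha w)_\beta$ are its coefficients in the
monomial basis.
\end{Prop}

\begin{proof}
By Proposition \ref{PropLog}, morphisms with body $g$ correspond under
$\log_{b_g}$ to sections with body zero. So the map is bijective. The same
argument applies to $S=I\times X_\Lambda$ with
$b:S\to I\times M\xrightarrow{g}N$, for any smooth $g$. It identifies morphisms
$S\to Y$ with families $(g_t,\nu_t)$ which are smooth in $(t,x)$. By
\eqref{EqNat}, this identification respects time slices and restriction to
$M\setminus K$. Hence paths correspond to smooth curves in $\Gamma^\Lambda$, and
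the map is a diffeomorphism.

Let $h:\PR(A_x)\to X_\Lambda$ be the morphism which evaluates sections of $A$ at
$x$. Then $b_f\circ h$ is constant with value $y=f(x)$, and on $\{y\}\times Y$
the components of $\Exp^{-1}$ are the $z_y^a$. So \eqref{EqNat} becomes
\eqref{EqPointChart}.

Taking $f=g$, we see that the homomorphism $w\mapsto(\sigma^*w)(x)$ sends the
normal coordinates at $y=g(x)$ to the components of $\nu(x)$. These are
nilpotent, so it annihilates Taylor remainders of high order. It is therefore
given by inserting $\nu(x)$ into the Taylor series of $w$ in these coordinates.
Along a geodesic $\tau\mapsto\exp_y(\tau u)$, both the velocity and the odd
coordinates are parallel. Thus the $k$-th $\tau$-derivatives at $0$ of the
coefficients of $w$ are the coefficients of $(\nabla^kw)_y(u,\dots,u)$.
Polarizing in $u$ identifies the partial derivatives at $y$ with the
$D_\alpha w$, which gives \eqref{EqPoint}.
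\end{proof}

Up to the order of the tensor factors, \eqref{EqPoint} is the rule (5.2) by
which \cite{Han} identifies $\F(\Lambda)$ with $\Gamma^\Lambda$ and so defines
its manifold structure. Inserting \eqref{EqPoint} with $w=z^a_{f(x)}$ into
\eqref{EqPointChart} gives the polynomials (6.14)--(6.16) which define the
charts there. Hence the manifolds and the atlas of Theorem \ref{ThmMain} are
those of \cite{Han}.

\end{document}
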